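\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\M}{\overline M}
\newcommand{\Xp}{X_{\mathfrak p}}
\newcommand{\Xq}{X_{\mathfrak q}}
\newcommand{\Xn}{X_{\mathfrak n}}
\newcommand{\Xh}{X_{\mathfrak h}}
\newcommand{\Xhn}{X_{\mathfrak{hn}}}
\newcommand{\Afl}{A_5^{\mathrm{fl}}}
\newcommand{\Aosc}{A_5^{\mathrm{osc}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\init}{in}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
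\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{All K-moduli walls for $(2,2)$-surfaces in $\bP^1\times\bP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the K-moduli spaces of the log Fano pairs $(\bP^1\times\bP^2,cR)$, with $R$ a $(2,2)$-surface, for every $c\in(0,1)$. DeVleming--Ji--Kennedy-Hunt--Quek treated $c\le\frac12$ and found one wall. We prove that there are exactly six walls, five of them irrational. Three extract a divisor and three are flips. Exactly five threefolds occur, and we classify the K-semistable, K-polystable and K-stable surfaces on each. We also determine when the discriminant defines a morphism to the GIT moduli space of plane quartics, and when it defines one to their K-moduli space.
\end{abstract}

\maketitle

\section{Introduction}

The K-moduli space of a family of log Fano pairs $(X,cD)$ changes birationally as $c$ varies. When $D$ is proportional to $-K_X$, stability is linear in $c$ and the walls are rational \cite{ADL}. Otherwise stability at two values of $c$ does not formally imply stability in between, and the walls are much harder to find.

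The first non-proportional example was worked out by DeVleming, Ji, Kennedy-Hunt and Quek \cite{DJKQ}. It consists of the pairs $(\bP^1\times\bP^2,cR)$ with $R$ of bidegree $(2,2)$. They described the moduli spaces for $c\le\frac12$, where $c=\frac12$ corresponds to Fano family No.~2.18, and left the range $\frac12<c<1$ for future work. In this paper we treat the whole log Fano range $0<c<1$.

\subsection{Main results}
For a real number $c\in(0,1)$, let $\cM_c$ be the reduced closure, in the K-moduli stack, of the pairs $(\bP^1\times\bP^2,cR)$ with $R$ smooth. Let $\M_c$ be its good moduli space. Put $\psi(c)=8(1-c)^2(5-3c)$, and define six numbers in $(0,1)$:
\[
\begin{array}{ll}
c_1\approx0.472,\ \text{the root of }10c^3-34c^2+35c-10, & c_4=\frac{13-\sqrt{13}}{12}\approx0.783,\\[3pt]
c_2=\frac{9-\sqrt{17}}8\approx0.610, & c_5\approx0.819,\ \text{where }\psi=\frac23,\\[3pt]
c_3=\frac34, & c_6\approx0.841,\ \text{where }\psi=\frac12.
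\end{array}
\]
Five threefolds occur. Each has a morphism to $B=\bP^2$ or $\bP(1,1,4)$ with general fiber $\bP^1$.
\begin{itemize}
\item $\Xp=\bP^1_{[t_0:t_1]}\times\bP^2_{[y_0:y_1:y_2]}$ and $\Xq=\bP^1_{[t_0:t_1]}\times\bP(1,1,4)_{[x_0:x_1:z]}$.
\item $\Xn$ is the nodal threefold of \cite{DJKQ}. We write it as the hypersurface $t_0y_1=t_1y_0$ in the $\bP^2$-bundle over $\bP^2$ whose fiber coordinates $t_0,t_1,w_0$ have degrees $(1,0),(1,0),(1,1)$.
\item $\Xh$ and $\Xhn$ are the hypersurfaces $sz=x_0w_1-x_1w_0$ and $sz=x_0w_1$ in the toric fourfold with irrelevant ideal $(s,w_0,w_1)\cap(x_0,x_1,z)$. Here $s,w_i,x_i,z$ have degrees $(1,-\frac12)$, $(1,1)$, $(0,\frac12)$, $(0,2)$.
\end{itemize}
On each of them, $R$ denotes a member of $|\cO(2,2)|$, and $\Delta\subset B$ is the discriminant of $R\to B$. An $A_5$ point of $R$ has type $\Afl$ if $B=\bP^2$ and the tangent line to $\Delta$ at its image is a component of $\Delta$. Otherwise it has type $\Aosc$.

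We write equations on the chart $\bA^3$ where $t_0,y_0,x_0,s$ equal $1$, and we put $t=t_1$, $x=x_1=y_1$, $y=y_2$, $w=w_0$. The pairs responsible for the walls are
\[
\begin{array}{lll}
Z_1=(\Xn,\ w^2=xy^2), & Z_2=(\Xn,\ w^2=y^2+x^3y), & Z_3=(\Xq,\ tz=0),\\
Z_4=(\Xh,\ w_0w_1=0), & Z_5=(\Xhn,\ w^2=z^2+x^6), & Z_6=(\Xhn,\ w^2=z^2+x^5).
\end{array}
\]

\begin{maintheorem}\label{thm:walls}
For every $c\in(0,1)$ the stack $\cM_c$ is smooth, and its members are exactly the K-semistable pairs on the five threefolds above. Moreover:
\begin{enumerate}
\item $\cM_c$ is constant on each of the seven intervals cut out by $c_1,\dots,c_6$. For $c<c_1$ it is the GIT moduli stack of $(2,2)$-surfaces.
\item There are morphisms $\M_{c_i-\epsilon}\to\M_{c_i}\leftarrow\M_{c_i+\epsilon}$ that are isomorphisms away from the point $[Z_i]$. Their fibers $E_i^-$ and $E_i^+$ over $[Z_i]$ are as follows, in the notation of Theorems~\ref{thm:product} and~\ref{thm:singular}:
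\[
\begin{array}{c|l|l|c}
i&E_i^-&E_i^+&\text{dimensions}\\\hline
1&[R_3]&\text{all pairs on }\Xn&0,\ 5\\
2&R\text{ has an }\Afl\text{ point}&\text{pairs on }\Xn\text{ with a point of type }(2,0)&1,\ 4\\
3&[R_0]&\text{all pairs on }\Xq&0,\ 5\\
4&[R_2]&\text{all pairs on }\Xh&0,\ 5\\
5&R\text{ has an }\Aosc\text{ point}&\text{all pairs on }\Xhn&1,\ 4\\
6&R\text{ has an }A_4\text{ point}&\text{pairs on }\Xhn\text{ with a point of type }(2,1)&2,\ 3
\end{array}
\]
For $i=1,3,4$ the morphism $\M_{c_i-\epsilon}\to\M_{c_i}$ is an isomorphism.
\item The bijective morphism of \cite[Theorem 1]{DJKQ} from $\M_{1/2}$ to the K-moduli space of family No.~2.18 is an isomorphism.
\end{enumerate}
\end{maintheorem}

\subsubsection{Surfaces in $\bP^1\times\bP^2$}
There are three non-normal GIT polystable surfaces. We keep their names from \cite{DJKQ}, in slightly different coordinates:
\[
R_0:\ t_0t_1(y_0y_2-y_1^2),\qquad R_2:\ (t_0y_1-t_1y_0)(t_0y_2-t_1y_1),\qquad R_3:\ (t_0y_1-t_1y_0)^2-t_0t_1y_2^2 .
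\]
For a GIT semistable surface $R$, define $c(R)$ as follows. It is $c_1$, $c_3$ or $c_4$ if $R$ is S-equivalent to $R_3$, $R_0$ or $R_2$, respectively. It is $c_2$, $c_5$ or $c_6$ if $R$ is GIT stable with an $\Afl$, $\Aosc$ or $A_4$ point, respectively; there is at most one such point. In all other cases $c(R)=1$.

\begin{maintheorem}\label{thm:product}
The pair $(\bP^1\times\bP^2,cR)$ is K-semistable if and only if $R$ is GIT semistable and $c\le c(R)$. For $c<c(R)$, it is K-(poly)stable if and only if $R$ is GIT (poly)stable. For $c=c(R)=c_i$, its K-polystable degeneration is $Z_i$.
\end{maintheorem}

\subsubsection{Surfaces in the singular threefolds}
Regard a polynomial in $x$ with subscript $d$ as a binary form of degree $d$. We say that $R$ is in \emph{normal form} if its equation is
\[
\begin{array}{ll}
f_4+zt+g_4t^2=0&\text{on }\Xq,\\
w^2=f_2y^2+f_3y+f_4,\text{ with }f:=f_2\neq0&\text{on }\Xn,\\
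q(w_0,w_1)=g_6,\text{ with }q\text{ nondegenerate and }f:=q(x_0,\mu x_1)\ne0&\text{on }\Xh\text{ and }\Xhn.
\end{array}
\]
Here $q$ is a quadratic form, $\mu=1$ on $\Xh$, and $\mu=0$ on $\Xhn$. On $\Xn$ put $g=f_3^2-4f_2f_4$ and $c_X=c_1$. On $\Xh$ and $\Xhn$ put $g=g_6$ and $c_X=c_4$. The \emph{type} of a point $P\in\bP^1$ is $(\ord_Pf,\ord_Pg)$. Over a point of type $(0,j)$ with $2\le j\le6$, the surface $R$ has an $A_{j-1}$ point.

\begin{maintheorem}\label{thm:singular}
Let $X\ne\Xp$ be one of the five threefolds. If $(X,cR)$ is K-semistable, then an automorphism of $X$ puts $R$ in normal form. For $R$ in normal form, the following hold.
\begin{enumerate}
\item On $\Xq$, the pair is K-unstable for $c<c_3$ and K-semistable for $c=c_3$. For $c>c_3$, it is K-(semi)stable if and only if the binary octic $f_4g_4$ is GIT (semi)stable.
\item On $\Xn,\Xh,\Xhn$, the pair is K-semistable if and only if $c\ge c_X$ and, for every $P\in\bP^1$ of a type listed below, $c$ satisfies the corresponding condition:
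\[
\begin{array}{c|c|c|c|c|c|c|c}
(0,5)&(0,6),\ \Aosc&(0,6),\ \Afl&(1,\ge4)&(2,0),\ \Xn&(2,0),\ \Xhn&(2,1)&(2,\ge2)\\\hline
c\le c_6&c\le c_5&c\le c_2&c\le c_X&c\ge c_2&c\ge c_5&c\ge c_6&\text{never}
\end{array}
\]
It is K-stable if and only if all these inequalities, including $c\ge c_X$, are strict and no point has type $(1,3)$.
\item The K-polystable pairs that are not K-stable are: $Z_i$ for $c=c_i$; the surface $w^2=xy^2+x^2$ in $\Xn$ for $c>c_1$; the surface $w_0w_1=x^3$ in $\Xh$ for $c>c_4$; and the surfaces $x^j+zt+x^{4-j}t^2=0$ in $\Xq$, $j=0,1,2$, for $c>c_3$.
\item If $c_i$ is an endpoint of the interval on which the pair is K-semistable, then its K-polystable degeneration at $c_i$ is $Z_i$.
\end{enumerate}
\end{maintheorem}

\subsection{The discriminant}
Let $\M_4^{\mathrm{GIT}}$ be the GIT moduli space of plane quartics. Let $\M_4^{\mathrm K}$ be the K-moduli space of the pairs $(\bP^2,\frac12\Delta)$ with $\Delta$ a quartic. By \cite{OSS,ADL} it is a weighted blow-up of $\M_4^{\mathrm{GIT}}$ at the double conic, and it is also the K-moduli space of del Pezzo surfaces of degree $2$. The discriminant is only a rational map on $\M_{1/2}$ \cite[Theorem 6]{DJKQ}. The later walls resolve it.

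\begin{maintheorem}\label{thm:disc}
The discriminant $\M_c\dashrightarrow\M_4^{\mathrm{GIT}}$ is a morphism if and only if $c>c_2$. The discriminant $\M_c\dashrightarrow\M_4^{\mathrm K}$ is a morphism if and only if $c>c_6$.
\end{maintheorem}

\subsection{The method and relation to previous results}
Cheltsov--Fujita--Kishimoto--Park \cite{CFKP} proved K-stability for smooth $R$ and all rational $c$. The wall $c_1$, the threefold $\Xn$ and the classification for $c\le\frac12$ are due to \cite{DJKQ}. The numbers $c_2,c_3,c_4$ also appear there, as the limits of validity of certain estimates \cite[\S\S7.6, 5.3, 5.4]{DJKQ}. We use the GIT classification of that paper and, for Theorem~\ref{thm:walls}(3), its bijection. We do not use its estimates of $\delta$-invariants; see also Remark~\ref{rem:compare}. The general theory of non-proportional wall crossing is due to Liu--Zhou \cite{LZa,LZb}. The strategy of passing from one wall to the next by deformation theory comes from \cite{ADL}, and $c_3$ mirrors the wall $\frac38$ found there for quartics.

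Our main tool is a lower bound for $\beta(v)$ that holds for all divisorial valuations at once. We attach three radii to $v$, one for each coordinate. The log discrepancy is their sum, the $S$-invariant is at most a linear function of them, and $v(R)$ is bounded by taking discriminants twice. The ingredients are classical: the radius of a point of the Berkovich line, which is the thinness of \cite{FJ}, and leading monomials, used as in the toric computation of \cite{BJ}. Stability of a total space is related to stability of a base in \cite{Zhu20,CD,Mal}, for products and for bundles with a fiberwise $\Gm$-action. Lemma~\ref{lem:initial} is a form of the Abban--Zhuang method \cite{AZ}.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:threefolds} describes the five threefolds and their deformations. Section~\ref{sec:bounds} proves the lower bounds for $\beta$, and Section~\ref{sec:An} applies them to $A_3$, $A_4$ and $A_5$ points. Sections~\ref{sec:product} and~\ref{sec:singular} treat surfaces in $\bP^1\times\bP^2$ and in the singular threefolds. The main theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} computes three barycenters.

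\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\bC$. Put $a=2-2c$ and $b=3-2c$, so that $\psi=a^2(4+3a)$, and
\[
k=\frac{\psi}{12cb^2},\qquad \ell=\frac{a^2(a+8b)}{48cb^2},\qquad m=\frac{1-\psi}{6cb^2},\qquad n=\frac{4c-3}{6c}.
\]
The functions $k$ and $\ell$ are positive, and $k$ and $\psi$ decrease strictly with $c$. The $i$-th of the functions
\begin{equation}\label{eq:signs}
\tfrac13-k,\qquad \tfrac16-k,\qquad n,\qquad m,\qquad m-k,\qquad m-2k
\end{equation}
has the sign of $c-c_i$. Indeed, $k=\frac13$ is the cubic equation defining $c_1$, and $k=\frac16$ reads $(2a+1)(2a^2+a-2)=0$. The last three functions are positive multiples of $1-\psi=b(1-a-3a^2)$, $2-3\psi$ and $1-2\psi$. The last two of these cubics have no rational root.

\subsection{K-stability}
Unless stated otherwise, a \emph{valuation} is a positive multiple of $\ord_E$ for a prime divisor $E$ over $X$. Write $\beta(v)=A_{X,cR}(v)-S_{X,cR}(v)$; this is continuous in $c$. By the Fujita--Li criterion, the pair is K-semistable (resp.\ K-stable) if $\beta(v)\ge0$ (resp.\ $>0$) for all $v$. A K-semistable pair is K-polystable if every $v$ with $\beta(v)=0$ is of \emph{product type}, that is, induced up to scaling by a one-parameter subgroup of $\Aut(X,R)$. We refer to \cite{Xu} for rational $c$ and to \cite{LZa} for real $c$.

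\begin{theorem}[{\cite{Xu}, \cite[Theorem 1.3]{LZa}, \cite[\S1.1]{LZb}}]\label{thm:LZ}\
\begin{enumerate}
\item For every real $c\in(0,1)$, the stack $\cM_c$ is of finite type and has a proper good moduli space, whose points are its K-polystable members. K-semistability is open in families, and two K-semistable limits of a family have the same K-polystable degeneration.
\item Fix $c'<1$. Then $[0,c']$ is divided into finitely many intervals with the following property. For every $(X,R)$ occurring in some $\cM_{c''}$ with $c''\le c'$, whether $(X,cR)$ is a K-semistable log Fano pair is independent of $c$ in the interior of each interval.
\end{enumerate}
\end{theorem}

\begin{lemma}[Zhuang]\label{lem:equivariant}
Let $G\subset\Aut(X,R)$ be reductive, with $X$ one of the five threefolds.
\begin{enumerate}
\item Suppose that $\beta(v)\ge0$ for all $G$-invariant $v$ and all $c$ in an open interval. Then $(X,cR)$ is K-semistable on the closure of this interval in $(0,1)$.
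\item If $(X,cR)$ is K-semistable and every $G$-invariant $v$ with $\beta(v)=0$ is of product type, then $(X,cR)$ is K-polystable.
\end{enumerate}
\end{lemma}

\begin{proof}
For rational $c$ this is proved in \cite[\S4]{Zhu21}, and (1) follows for real $c$ by continuity. The argument for (2) works for real $c$, as follows. By \cite[Theorem 4.12]{AHR}, the S-equivalence class of the pair is a stack $[W/H]$ with $W$ affine and $H$ reductive. The pair is a point of $W$ whose stabilizer contains $G$. If its orbit is not closed, then by \cite[Corollary 4.5]{Kempf} a one-parameter subgroup centralizing $G$ moves it into the closed orbit. This is a $G$-equivariant special test configuration with K-semistable central fiber, and it is not a product. Its valuation is $G$-invariant and has $\beta=0$.
\end{proof}

\subsection{GIT stability}
Let $\pi_1$ and $\pi_2$ be the projections of $R\subset\bP^1\times\bP^2$.

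\begin{theorem}[{\cite[Theorems 2 and 3, Proposition 3.7]{DJKQ}}]\label{thm:GIT}\
\begin{enumerate}
\item A GIT stable $(2,2)$-surface has only singularities of type $A$. A non-finite fiber of $\pi_2$ contains at most one singular point, which is then an $A_1$ point. A singular point that is not $A_1$ lies in a reduced fiber of $\pi_1$.
\item A GIT polystable surface that is not stable is isomorphic to $R_0$ or, for some $\alpha\in\bC$, to one of
\begin{gather*}
(t_0^2+t_1^2)y_1^2+t_0t_1(\alpha y_1^2+y_0y_2),\qquad t_0^2y_1y_2+t_0t_1(\alpha y_1^2+y_0y_2)+t_1^2y_0y_1,\\
t_0^2y_2^2+t_0t_1(y_1^2+\alpha y_0y_2)+t_1^2y_0^2 .
\end{gather*}
\end{enumerate}
\end{theorem}

The surface $R_2$ is the member $\alpha=1$ of the second family, and $R_3$ is the member $\alpha=\pm2$ of the third. For every other member of the three families, $\Delta$ has tacnodes at $[1:0:0]$ and $[0:0:1]$ and is at worst nodal elsewhere.

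\section{The five threefolds}\label{sec:threefolds}

\subsection{Two families}
Let $B_\lambda\subset\bP(1,1,1,2)$ be the surface $y_0y_2-y_1^2=\lambda z$. Then $B_\lambda\cong\bP^2$ for $\lambda\ne0$, and $B_0=\bP(1,1,4)$. The first family is $\bP^1\times B_\lambda$, with fibers $\Xp$ and $\Xq$.

For the second family, take fiber coordinates $t_0,t_1,w_0,w_1$ over $B_\lambda$, of degrees $(1,0)$, $(1,0)$, $(1,1)$, $(1,1)$. Define $X_{\lambda,\mu}\to B_\lambda$ by
\[
t_0y_1-t_1y_0=\lambda\mu w_0,\quad t_0y_2-t_1y_1=\lambda w_1,\quad t_0z=y_0w_1-\mu y_1w_0,\quad t_1z=y_1w_1-\mu y_2w_0 .
\]
Over $y_0\ne0$ this is a $\bP^1$-bundle with coordinates $[t_0:w_0]$. Over $z\ne0$ it is a product with $\bP^1_{[w_0:w_1]}$. Over $y_2=1$ we eliminate $t_0$ and $y_0$, and one equation remains:
\begin{equation}\label{eq:node}
t_1z=y_1w_1-\mu w_0 .
\end{equation}
So the family is flat. Its fiber is $\Xp$ if $\lambda\mu\ne0$, and $\Xn$ if $\mu=0\neq\lambda$. For $\lambda=0$, put $t_i=sx_i$ and $(y_0,y_1,y_2)=(x_0^2,x_0x_1,x_1^2)$. This identifies the fiber with $\Xh$ if $\mu\ne0$, and with $\Xhn$ if $\mu=0$. The only singularities are a node when $\mu=0$, and a curve $\bP^1$ of $\frac14(1,1)$ singularities when $\lambda=0$.

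In both families $\cO(2,2)$ is Cartier and nef, $-K_X=\cO(2,3)$, and $L:=-K_X-cR=\cO(a,b)$ is ample with $L^3=3ab^2$. By Kawamata--Viehweg vanishing, sections of $\cO(2,2)$ and of multiples of $L$ extend in the families.

\subsection{Deformation theory}

\begin{proposition}\label{prop:def}
Let $X$ be one of the five threefolds, and suppose that $R\cap\operatorname{Sing}X$ is finite. Let $(\cX,c\cR)$ be a family of log Fano pairs over a reduced base with $(X,cR)$ as a fiber. Near this fiber, $\cR$ is Cartier and the family $\cX$ is $\bQ$-Gorenstein. Moreover, the relative linear systems $|\cO(2,2)|$ of the two families above are versal for such deformations.
\end{proposition}

\begin{proof}
The divisor $\cR$ is Cartier at all but finitely many points of $X$, its restriction $R$ is Cartier, and $X$ is Cohen--Macaulay of dimension $3$. So $\cR$ is Cartier by the local Grothendieck--Lefschetz theorem \cite[\S\S2.9, 4.4]{Kol}. Hence the relative canonical divisor is $\bQ$-Cartier.

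Since $H^i(\cO_X)=H^i(\cO_X(R))=0$ for $i>0$, it remains to show that the two families of threefolds are versal for $\bQ$-Gorenstein deformations. Versality is open, so it suffices to check this at $\Xq$ and $\Xhn$. These are toric Fano varieties, so $H^1(X,T_X)=0$ by \cite[proof of Theorem 5.1]{Tot}. First-order deformations therefore inject into the sections of the sheaf of local $\bQ$-Gorenstein deformations. The node contributes one dimension. So does the singular curve, because a neighborhood of it is a product with $\bP^1$. The parameter $\lambda$ induces the versal $\bQ$-Gorenstein deformation of $\frac14(1,1)$. By \eqref{eq:node}, $\mu$ induces the versal deformation of the node, which $\lambda$ does not deform. Thus the Kodaira--Spencer maps are surjective. The bases are smooth, so the families are versal.
\end{proof}

\subsection{Charts and polytopes}\label{sec:charts}
The chart $t_0=y_0=1$ of $X_{\lambda,\mu}$ is $\bA^3$ with coordinates $(x,z,w)$, and
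\begin{equation}\label{eq:chart}
t=x-\lambda\mu w,\qquad y=x^2+\lambda z,\qquad w_1=z+\mu xw .
\end{equation}
When working with a single threefold we take $\lambda,\mu\in\{0,1\}$. For $\lambda=1$ we may also use $(x,y,w)$. On $\bP^1\times B_\lambda$ we use $(x,z,t)$, or $(x,y,t)$ if $\lambda=1$. In general statements, $(u_1,u_2,u_3)$ is any of these ordered triples, and $F\in\bC[u_1,u_2,u_3]$ is the equation of $R$.

For $c$ rational and $d$ divisible, restriction identifies $H^0(X,dL)$ with a space $V_d$ of polynomials. Let $A(v)$ be the log discrepancy of $v$ with respect to the form $du_1\wedge du_2\wedge du_3$. Then
\begin{equation}\label{eq:beta}
\beta(v)=A(v)-c\,v(F)-\lim_{d\to\infty}\frac1{d\dim V_d}\max\sum_jv(h_j),
\end{equation}
where the maximum is over bases $(h_j)$ of $V_d$. This holds even if $v$ has no center on the chart, because the contributions of the divisors at infinity cancel in $L=-K_X-cR$.

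Order monomials lexicographically with $u_3>u_2>u_1$. To each threefold we attach the polytope $\Pi$ defined by $e_1,e_2\ge0$, by $0\le e_3\le a$, and by the following inequalities.
\[
\begin{array}{c|l|c|c}
&\Pi&\sigma&\tau\\\hline
\Xp&e_1+e_2\le b&\frac13&0\\
\Xq&e_1+4e_2\le2b&n&0\\
\Xn&e_2+e_3\le b,\quad e_1+e_2+2e_3\le a+b&\frac13-k&k\\
\Xh&4e_2+3e_3\le a+2b,\quad e_1+4e_2+2e_3\le a+2b&m&\ell\\
\Xhn&e_1+3(e_2+e_3)\le a+2b,\quad e_1+4(e_2+e_3)\le2a+2b&m&k
\end{array}
\]

\begin{lemma}\label{lem:polytope}
The average of the leading exponents of $V_d$, divided by $d$, tends to the barycenter $\bar e$ of $\Pi$. We have $\bar e=(1,1,1)-c\,\theta$, where
\[
\theta=(2\sigma+\tau,\ 1-\sigma-\tau,\ 1+\tau).
\]
In all five cases, $\theta_1\le\frac23\le\theta_2$ and $\theta_3\ge1$ for every $c\in(0,1)$.
\end{lemma}

\begin{proof}
Every lattice point of $d\Pi$ is the leading exponent of a monomial in the homogeneous coordinates. This is immediate in the first three cases. In the last two, multiply $s^{da-l}z^j$ by a monomial of degree $l$ in $w_0,w_1$ and a monomial of degree $d(a+2b)-4j-3l$ in $x_0,x_1$. The leading monomial of $w_1$ is $xw$ on $\Xh$, where we take $(j,l)=(e_2,e_3)$. It is $z$ on $\Xhn$, where we take $j+l=e_2+e_3$ and $l=\min(da,e_2+e_3)$.

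By Appendix~\ref{app}, $\Pi$ has volume $ab^2/2=L^3/6$, so these are all but $o(d^3)$ of the leading exponents. The appendix also computes $\bar e$ and shows that $\bar e_2\le b/3\le\bar e_1$.
\end{proof}

\subsection{Monomial degenerations}\label{sec:degen}
For $\xi\in\bQ^3$, let $v_\xi$ be the monomial valuation with $v_\xi(u_i)=\xi_i$, and let $\init_\xi$ denote the part of lowest weight. For integral $\xi$, substitute $\epsilon^{\xi_i}u_i$ for $u_i$ in \eqref{eq:chart}. In the coordinates $(x,z,w)$ this replaces
\[
(\lambda,\mu)\quad\text{by}\quad(\epsilon^{\xi_2-2\xi_1}\lambda,\ \epsilon^{\xi_1-\xi_2+\xi_3}\mu).
\]
The same formula for $\lambda$ holds on $\bP^1\times B_\lambda$. In the coordinates $(x,y,w)$ on $X_{1,\mu}$, it replaces $\mu$ by $\epsilon^{\xi_3-\xi_1}\mu$. If the parameters have a limit as $\epsilon\to0$, with fiber $X'$, then $v_\xi$ degenerates $(X,F)$ to $(X',\init_\xi F)$. In that case $\init_\xi V_d$ is the space $V_d$ of $X'$.

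We say that $\xi$ has \emph{model} $X'$ if the leading exponents of $\init_\xi V_d$ contain the lattice points of $d\Pi$, for the polytope $\Pi$ of $X'$. This holds for the degenerations just described. If $\xi$ has model $X'$, then \eqref{eq:beta} gives
\begin{equation}\label{eq:monomial}
\beta(v_\xi)=c\,\bigl(\langle\theta(X'),\xi\rangle-v_\xi(F)\bigr).
\end{equation}
By continuity this formula holds for real $c$. The same applies to the inequalities for $\beta$ in the next section.

\section{Lower bounds for $\beta$}\label{sec:bounds}

\subsection{The radii of a valuation}
Put $K_i=\bC(u_1,\dots,u_i)$. Extend the valuation $v$ to an algebraic closure of $K_3$, and define $r=(r_1,r_2,r_3)$ by
\[
r_i=\sup\{v(u_i-\phi):\phi\in\overline{K_{i-1}}\}.
\]

\begin{lemma}\label{lem:radii}\
\begin{enumerate}
\item The suprema are attained, and $A(v)=r_1+r_2+r_3$. Likewise $A(v|_{K_2})=r_1+r_2$.
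\item For any basis $(h_j)$ of a finite-dimensional space $V$ of polynomials, $\sum_jv(h_j)\le\sum_e\langle r,e\rangle$, where $e$ runs over the leading exponents of $V$.
\item Let $H=\alpha u_i^2+\alpha'u_i+\alpha''\in K_{i-1}[u_i]$ have discriminant $D$. Then
\[
\textup{(a)}\quad v(H)\le2r_i+v(\alpha),\qquad\qquad\textup{(b)}\quad v(H)\le r_i+\tfrac12v(D).
\]
Suppose that $\alpha\ne0$ and that equality holds in \textup{(a)}. Then $v|_{K_i}$ is a Gauss extension of $v|_{K_{i-1}}$ in the variable $u_i+\alpha'/2\alpha$. If equality also holds in \textup{(b)}, then $v|_{K_i}$ is determined by $v|_{K_{i-1}}$, and is trivial if the latter is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $v|_{K_i}$ is divisorial or trivial \cite[Lemma 4.1]{BHJ}. So from $K_{i-1}$ to $K_i$, either the rational rank of the value group or the transcendence degree of the residue field increases. Suppose that the supremum is not attained. For each $\phi$ choose $\phi'$ with $v(u_i-\phi')>v(u_i-\phi)$. Then $u_i-\phi$ equals $\phi'-\phi$ up to a term of higher value. Factoring rational functions, we see that $\overline{K_{i-1}}(u_i)$ and $\overline{K_{i-1}}$ have the same value group and residue field, a contradiction.

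If $\phi$ attains the supremum, then $v(u_i-\phi')=\min\{r_i,v(\phi-\phi')\}$ for all $\phi'$. Thus $v$ is the Gauss extension in the variable $u_i-\phi$, with value $r_i$. The log discrepancy with respect to a top form is unchanged under finite field extensions. For a top form $\omega$ of $K_{i-1}$ we have $\omega\wedge du_i=\omega\wedge d(u_i-\phi)$. Hence the log discrepancy increases by $r_i$ from $K_{i-1}$ to $K_i$.

(2) If $h\in K_{i-1}[u_i]$ has degree $e$ and leading coefficient $\alpha$, then factoring gives $v(h)\le v(\alpha)+er_i$. By induction, $v(h)\le\langle r,e\rangle$ for a polynomial with leading exponent $e$. Order the basis by decreasing value. Subtracting combinations of earlier elements from later ones makes the leading exponents distinct and lowers no value.

(3) For $\alpha=0$ this follows from the proof of (2). Otherwise write $H=\alpha(u_i-\phi_+)(u_i-\phi_-)$. Both linear factors have value at most $r_i$, and one has value at most $v(\phi_+-\phi_-)=\frac12v(D)-v(\alpha)$. Equality in (a) forces both to have value $r_i$, so $(\phi_++\phi_-)/2$ attains the supremum. Equality in both (a) and (b) gives $r_i=\frac12v(D)-v(\alpha)$.
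\end{proof}

Combining \eqref{eq:beta} with Lemmas~\ref{lem:polytope} and~\ref{lem:radii}, we obtain, for every valuation $v$ on any of the five threefolds,
\begin{equation}\label{eq:main}
\beta(v)\ \ge\ c\,\bigl(\langle\theta,r\rangle-v(F)\bigr).
\end{equation}

\subsection{Comparison with a monomial valuation}
The bound \eqref{eq:main} is too weak at the worst singularities of $R$. There we apply Lemma~\ref{lem:radii} after a degeneration.

\begin{lemma}\label{lem:initial}
Suppose that $\xi=(\xi_1,N,N)\neq0$ has one of the five threefolds as its model. Suppose that $F_0=\init_\xi F$ has degree $2$ in $(u_2,u_3)$, and that its quadratic part is nondegenerate over $K_1$ and involves $u_3^2$. Let $v$ be a $\bQ$-valued valuation with $v(u_1)=\xi_1$ and $v(u_2),v(u_3)\ge N$. If $\xi_1=0$, assume that $v$ is trivial on $K_1$. Assume also one of the following:
\begin{enumerate}
\item[(i)] $F_0=0$ is a smooth conic over $K_1$;
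\item[(ii)] $F_0$ equals its quadratic part, and $\min\{v(u_2),v(u_3)\}=N$.
\end{enumerate}
Then $\beta(v)\ge\beta(v_\xi)$.
\end{lemma}

\begin{proof}
We may assume that $c$ is rational and, after rescaling, that $\xi$ is integral. Consider $\bA^4$ with coordinates $\epsilon$ and $u_i'=\epsilon^{-\xi_i}u_i$. Let $\tilde v$ be the Gauss extension of $v$ to $K_3(\epsilon)$ with $\tilde v(\epsilon)=1$. Its center $C$ lies in $\bA^3=(\epsilon=0)$ and dominates the $u_1'$-line. In case (ii), $C$ is not contained in $(u_2'=u_3'=0)$.

Choose a basis of $V_d$ compatible with the filtrations of both $v$ and $v_\xi$ \cite[Lemma 3.1]{AZ}. Let $H$ be the product of its elements. Then $H_0=\init_\xi H$ is the product of a basis of $\init_\xi V_d$. Fix a rational $\eta\in(0,1)$ and put $\eta_d=\eta/(d\dim V_d)$. We claim that, for large $d$, the pair
\[
(\bA^3,\ c\operatorname{div}F_0+\eta_d\operatorname{div}H_0)
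\]
is log canonical at the generic point of $C$.

Let $v'$ be a valuation on this $\bA^3$ whose center contains $C$. It is trivial on $\bC(u_1')$, so its radii satisfy $r_1=0$ and $r_2,r_3\ge0$. By Lemmas~\ref{lem:polytope} and~\ref{lem:radii}(2), for all $d$ beyond a bound independent of $v'$,
\[
A(v')-\eta_d\,v'(H_0)\ge c(\theta_2r_2+\theta_3r_3)\ge c(\tfrac23r_2+r_3).
\]
So it suffices to show that $v'(F_0)\le\frac12r_2+r_3$. Let $D$ be the discriminant of $F_0$ in the last variable, so that $v'(F_0)\le r_3+\frac12v'(D)$. In case (i), $D$ is a quadratic polynomial with distinct roots over $\bC(u_1')$, so $v'(D)\le r_2$. In case (ii), either $v'(u_2')=0$, and then $v'(D)=0$; or $v'(u_3')=0<v'(u_2')$, and then $v'(F_0)=0$. This proves the claim.

Now take on $\bA^4$ the divisor $(\epsilon=0)$, together with the divisors of $\epsilon^{-v_\xi(F)}F$ and $\epsilon^{-v_\xi(H)}H$ with coefficients $c$ and $\eta_d$. By inversion of adjunction, this pair is log canonical at the generic point of $C$. The log discrepancy of $\tilde v$ is therefore nonnegative:
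\[
A(v)-A(v_\xi)-c\bigl(v(F)-v_\xi(F)\bigr)-\eta_d\bigl(v(H)-v_\xi(H)\bigr)\ge0 .
\]
Let $d\to\infty$ and then $\eta\to1$.
\end{proof}

\section{K-stability at $A_3$, $A_4$ and $A_5$ points}\label{sec:An}

In this section $p\in R$ is an $A_{j-1}$ point with $j\ge4$, in one of two situations.
\begin{enumerate}
\item[(I)] $X=\Xp$, and $p$ lies in a reduced fiber of $\pi_1$ and in a finite fiber of $\pi_2$. A valuation \emph{belongs to $p$} if its center is $p$.
\item[(II)] $X$ is $\Xn$, $\Xh$ or $\Xhn$, the surface $R$ is in normal form, and $p$ lies over a point $P\in\bP^1$ of type $(0,j)$. A valuation \emph{belongs to $p$} if its restriction to $\bC(x)$ has center $P$.
\end{enumerate}
Put $\xi_N=(1,N,N)$ and $v_N=v_{\xi_N}$. In situation (I) we consider only $N>0$.

\begin{lemma}\label{lem:adapted}
We have $j\le6$, and $R$ has at most one such point with $j\geq5$. After an automorphism of $X$, the point $p$ is the origin for coordinates $(x,u,w)$, with $u=z$ or $u=y$, in which the following hold.
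\begin{enumerate}
\item For $N<j/2$, the form $\init_{\xi_N}F$ is a nondegenerate quadratic form in $u,w$ involving $w^2$. For $N=j/2$, it has the same quadratic part and defines a smooth conic over $\bC(x)$.
\item For $j\ge5$, we have $u=y$ if and only if $p$ has type $\Afl$. The valuation $v_{j/2}$ degenerates $(X,R)$ to $Z_2$, $Z_5$ or $Z_6$, according as $p$ has type $\Afl$, $\Aosc$ or $A_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In situation (I), move $p$ to the origin. The conic $t=0$ has a node at $p$. Completing squares gives
\[
F=Q_t\bigl(x-x(t),\,y-y(t)\bigr)+\delta(t),
\]
where $Q_0$ is nondegenerate and $\delta$ is a unit times the determinant of the conic over $t$. This determinant is a binary sextic, and $j=\ord\delta$. This gives the first assertion.

The fiber of $\pi_2$ is finite, so $t^2$ occurs in $F$. Hence $(x'(0),y'(0))\ne0$. Make a linear change of $x,y$ and a M\"obius transformation of $t$, so that the curve $(x(t),y(t),t)$ becomes
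\[
t=x+O(x^3),\qquad y=\alpha x^2+O(x^3),\qquad\alpha\in\{0,1\}.
\]
Put $u=y-\alpha x^2$. The ideal of the curve is generated by $u+O(x^3)$ and $w+O(x^3)$. Up to a unit, $F$ is a nondegenerate quadratic form in these generators plus a unit times $(x-w)^j$. This gives (1).

In situation (II) the first assertion holds because $g$ is a sextic. Move $P$ to $x=0$. On $\Xh$ and $\Xhn$ we have $F=q(w,z+\mu xw)-g$ with $q(1,0)\ne0$, so (1) holds with $u=z$. On $\Xn$ we have
\[
F=w^2-f_2(y-\phi)^2+g/4f_2,\qquad\phi=-f_3/2f_2 .
\]
Add a linear function of $x$ to $y$ and rescale, so that $\phi=\alpha x^2+O(x^3)$ with $\alpha\in\{0,1\}$. Then (1) holds with $u=y-\alpha x^2$.

For (2), Section~\ref{sec:degen} shows that the limit threefold is $\Xn$ if $u=y$, and $\Xhn$ if $u=z$. Sections of $\cO(2,2)$ on $\Xn$ contain none of $x^5$, $x^6$, $x^3w$. So if $u=y$, then $j=6$ and the limit is $Z_2$ after completing the square in $w$. If $u=z$, completing squares in $w$ and $z$ gives $Z_6$ or $Z_5$. These coordinate changes are automorphisms of the limit threefold. Finally, when $B=\bP^2$, the initial form of $\Delta$ for the weights $(1,2)$ is $u^2$. The line $y=0$ therefore meets the quartic $\Delta$ to order greater than $4$ exactly when $u=y$.
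\end{proof}

Put $c(p)=1$, $c_6$, $c_5$ or $c_2$, according as $p$ has type $A_3$, $A_4$, $\Aosc$ or $\Afl$.

\begin{proposition}\label{prop:An}
If $c>c(p)$, then $(X,cR)$ is K-unstable. Suppose that $c\le c(p)$ and, in situation \textup{(II)}, that $c\ge c_X$. Then $\beta(v)\ge0$ for every $v$ belonging to $p$, with strict inequality if $c<c(p)$.
\end{proposition}

\begin{proof}
We first find the model of $\xi_N$. Let $X=\Xp$ or $\Xn$, and suppose that $N\le2$ or $u=y$. Then the leading monomial of $\init_{\xi_N}y$ is $u$. The leading monomial of $\init_{\xi_N}t$ is $w$ if $X=\Xp$ and $N\le1$, and it is $x$ otherwise. So the model is $\Xp$ or $\Xn$, respectively. In all remaining cases the model is $\Xhn$, by Section~\ref{sec:degen}. For $N\le j/2$, formula \eqref{eq:monomial} gives
\[
\frac{\beta(v_N)}c=\tau+(2-N)\sigma=
\begin{cases}
\frac13(2-N)&\text{for the model }\Xp,\\
k+(2-N)(\frac13-k)&\text{for the model }\Xn,\\
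k+(2-N)m&\text{for the model }\Xhn.
\end{cases}
\]
This function is positive for $N\le2$. In situation (I) this is because it is linear on $[1,2]$ with end values $\frac13$ and $k$. In situation (II) it is because $\sigma\ge0$ for $c\geq c_X$. The function is linear on $[2,j/2]$. At $N=j/2$ it equals $k$, $k-\frac m2$, $k-m$ or $2k-\frac13$ for the four types. By \eqref{eq:signs}, this value has the sign of $c(p)-c$. This proves the first assertion.

If $v$ belongs to $p$, normalize it by $v(x)=1$ and put $N=\min\{v(u),v(w),j/2\}$. Lemmas~\ref{lem:initial} and~\ref{lem:adapted} give $\beta(v)\ge\beta(v_N)$.
\end{proof}

\begin{remark}\label{rem:compare}
Our results disagree with two statements of \cite{DJKQ}. Neither affects Theorem~1 of that paper. First, \cite[Theorem 4.1(5)]{DJKQ} asserts that $\delta_p>1$ in situation (I) for $c\le0.7055$. For an $\Afl$ point, such as the origin on $(x-t)^2=y^2+t^2xy$, the valuation $v_3$ shows that this fails for $c\ge c_2$. Second, the locus of surfaces with an $\Afl$ point is a curve, whereas \cite[Theorem 6]{DJKQ} gives it dimension $2$. The additional parameter in \cite[\S8.2]{DJKQ} can be removed by a change of coordinates on $\bP^1$.
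\end{remark}

\section{K-stability of surfaces in $\bP^1\times\bP^2$}\label{sec:product}

\begin{lemma}\label{lem:base}
Let $R\subset\Xp$ have nonzero discriminant, and let $\bar v$ be the restriction of $v$ to $\bC(\bP^2)$. Then
\[
\beta(v)\ \ge\ \tfrac{2c}3\,A_{\bP^2,\frac34\Delta}(\bar v).
\]
Suppose that $R$ has no component of bidegree $(1,0)$ and that $\beta(v)\le0$. Then the center of $v$ lies in $R$, and its image lies in the non-klt locus of $(\bP^2,\frac34\Delta)$.
\end{lemma}

\begin{proof}
Choose coordinates $(x,y,t)$ such that $v$ has a center on the chart. By \eqref{eq:main} and Lemma~\ref{lem:radii},
\[
\beta(v)/c\ \ge\ \tfrac23(r_1+r_2)+r_3-v(F)\ \ge\ \tfrac23A_{\bP^2}(\bar v)-\tfrac12\bar v(\Delta).
\]
The radii are nonnegative with positive sum, so $\beta(v)>0$ if $v(F)=0$. It remains to consider a center in $R$ with $\bar v$ trivial. It is a component of $R$ dominating $\bP^2$, and it has multiplicity one because $\Delta\ne0$. Its class exceeds $(1,0)$, so $S<a/2=1-c$ and $\beta>0$.
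\end{proof}

\begin{proposition}\label{prop:stable}
Let $R$ be GIT stable. Then $(\Xp,cR)$ is K-stable for $c<c(R)$, K-semistable for $c=c(R)$, and K-unstable for $c>c(R)$. If $c(R)=c_i$, the pair degenerates to $Z_i$.
\end{proposition}

\begin{proof}
The Stein factorization of $\pi_2$ is a crepant contraction of the non-finite fibers. By Theorem~\ref{thm:GIT}(1), $\Delta$ therefore has an $A_1$ or $A_2$ point under each non-finite fiber. The pair $(\bP^2,\frac34\Delta)$ is klt wherever $\Delta$ is smooth or of type $A_1$ or $A_2$. By Lemma~\ref{lem:base}, a valuation with $\beta\le0$ is thus centered at a point in situation (I). Apply Proposition~\ref{prop:An} and Lemma~\ref{lem:adapted}.
\end{proof}

\begin{proposition}\label{prop:polystable}
Let $R$ be GIT polystable but not stable. Then $(\Xp,cR)$ is K-polystable for $c<c(R)$ and K-semistable for $c=c(R)$. If $c(R)=c_i$, there is an $\Aut(\Xp,R)$-invariant valuation that degenerates the pair to $Z_i$ and destabilizes it for all $c>c_i$.
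\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:equivariant}. Each member of the three families in Theorem~\ref{thm:GIT}(2) is preserved by a group $G=\Gm\rtimes\mathbb Z/2$. It acts on $\bP^2$ through $\operatorname{diag}(\epsilon,1,\epsilon^{-1})$ and $y_0\leftrightarrow y_2$. No member has a component of bidegree $(1,0)$. If $R\ne R_2,R_3$, the non-klt locus of $(\bP^2,\frac34\Delta)$ consists of the two tacnodes, which $G$ exchanges. By Lemma~\ref{lem:base}, all $G$-invariant valuations have $\beta>0$.

For $R_2$ the non-klt locus is a conic, and for $R_3$ it is a line. Neither contains a $G$-fixed point. So a $G$-invariant valuation with $\beta\le0$ has as its center the singular curve of $R$. In the coordinates of the introduction this curve is $u=w=0$, where
\[
R_2:\ F=w(z+xw),\quad u=z;\qquad\qquad R_3:\ F=w^2-(x-w)y^2,\quad u=y .
\]
The weight $\xi=(0,1,1)$ is the blow-up of this curve. It degenerates $R_2$ to $Z_4$ and $R_3$ to $Z_1$. By \eqref{eq:monomial}, $\beta(v_\xi)$ is $-cm$ and $c(k-\frac13)$, respectively, and this has the sign of $c(R)-c$. If $v$ has the curve as its center and is normalized by $\min\{v(u),v(w)\}=1$, then $\beta(v)\ge\beta(v_\xi)$ by Lemma~\ref{lem:initial}(ii).

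For $R_0$, with $F=tz$, take $G=(\Gm\rtimes\mathbb Z/2)\times\mathrm{PGL}_2$. The only proper invariant irreducible subvariety is the divisor $z=0$. Its valuation has weight $(0,1,0)$, degenerates the pair to $Z_3$, and has $\beta=-cn$.
\end{proof}

\section{K-stability of surfaces in the singular threefolds}\label{sec:singular}

We use the coordinates $(x,z,t)$ on $\Xq$, $(x,y,w)$ on $\Xn$, and $(x,z,w)$ on $\Xh$ and $\Xhn$. All values of $\beta(v_\xi)$ are computed by \eqref{eq:monomial}.

\subsection{Normal forms}

\begin{lemma}\label{lem:normal}
If $X\ne\Xp$ and $(X,cR)$ is K-semistable, then an automorphism of $X$ puts $R$ in normal form. In particular, $R\cap\operatorname{Sing}X$ is finite.
\end{lemma}

\begin{proof}
On $\Xq$, the coefficient of $z$ in $F$ is a quadratic form in $t_0,t_1$. If it is degenerate, we may assume that it is a multiple of $t_1^2$. Then $\xi=(0,-2,1)$ gives $\beta/c\le\theta_1-1<0$. Otherwise we make it $t_0t_1$ and translate $z$.

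On $\Xn$ and $\Xhn$, the monomial $w^2$ must occur in $F$. If it does not, then $\xi=(0,0,-1)$ gives $\beta/c\le-k$. On $\Xn$ we can then complete the square. If $f_2=0$, then $\xi=(0,-2,-1)$ gives $\beta/c\le\theta_1-1<0$.

On $\Xh$ and $\Xhn$, a section of $\cO(2,2)$ has the form $q(w_0,w_1)+s(h_3w_0+h_3'w_1)+s^2h_6$. Suppose that $q$ is degenerate. We may assume that $q\in\bC w_0^2$, using $\mathrm{SL}_2$ on $\Xh$ and $w_0\mapsto w_0+\alpha w_1$ on $\Xhn$. The weight $(0,-2,-1)$ has model $\Xhn$ and again gives $\beta/c\le\theta_1-1<0$. If $q$ is nondegenerate, we remove the middle term by adding to each $w_i$ the product of $s$ with a cubic form. This extends to an automorphism of $X$, by translating $z$.
\end{proof}

\subsection{Surfaces in $\Xn$, $\Xh$ and $\Xhn$}
Let $R$ be in normal form. On these threefolds $\tau>0$, and $\sigma$ has the sign of $c-c_X$. Put
\[
\gamma(i,j)=\tau(1-i)+\tfrac\sigma2(4-i-j),
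\]
where the last term is omitted if $\sigma=0$.

\begin{lemma}\label{lem:twice}
Suppose that $\sigma=0$, or that $\sigma>0$ and $g\neq0$. If $v$ restricts to $h\ord_P$ on $\bC(x)$, with $h\ge0$ and $P$ of type $(i,j)$, then
\[
\beta(v)\ge c\,h\,\gamma(i,j).
\]
If $\sigma>0$, equality holds for at most one $v$ with a given restriction, and for none if $h=0$. If $\sigma=0$, equality forces $v|_{K_2}$ to be a Gauss extension in the variable that completes the square in $\Delta$, and it holds for at most one $v$ with given $v|_{K_2}$.
\end{lemma}

\begin{proof}
The discriminant $\Delta$ of $F$ in $w$ is quadratic in the second coordinate. Let $\alpha_3$ and $\alpha_2$ be the leading coefficients of $F$ and $\Delta$, and let $D$ be the discriminant of $\Delta$. On $\Xh$ and $\Xhn$ we have $\Delta=\operatorname{disc}(q)z^2+4fg$. So, up to nonzero constants,
\[
(\alpha_3,\alpha_2,D)=(1,f,g)\ \text{ on }\Xn,\qquad(\alpha_3,\alpha_2,D)=(f,1,fg)\ \text{ on }\Xh,\Xhn .
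\]
We have $0<\tau\le\theta_1<1$. Nonnegative combinations of (a) and (b) in Lemma~\ref{lem:radii}(3) give
\begin{align*}
v(F)&\le\tau\bigl(2r_3+v(\alpha_3)\bigr)+(1-\tau)\bigl(r_3+\tfrac12v(\Delta)\bigr),\\
\tfrac{1-\tau}2\,v(\Delta)&\le\tfrac{1-\theta_1}2\bigl(2r_2+v(\alpha_2)\bigr)+\sigma\bigl(r_2+\tfrac12v(D)\bigr).
\end{align*}
The coefficients of $r_3$ and $r_2$ are $\theta_3$ and $\theta_2$. On $\Xn$ we have $\frac{1-\theta_1}2=\tau+\frac\sigma2$. So in all three cases \eqref{eq:main} becomes
\[
\beta(v)/c\ \ge\ (2\sigma+\tau)r_1-(\tau+\tfrac\sigma2)v(f)-\tfrac\sigma2v(g).
\]
The triple $(r_1,v(f),v(g))$ equals $h(1,i,j)$ if $P\neq\infty$, and $h(-1,i-2,j-6)$ if $P=\infty$. In both cases the right side is $h\gamma(i,j)$. The statements on equality follow from Lemma~\ref{lem:radii}(3).
\end{proof}

\begin{lemma}\label{lem:ps}
The pair $Z_i$ is K-polystable at $c_i$ for $i\ne3$. The surfaces $w^2=xy^2+x^2$ in $\Xn$ and $w_0w_1=x^3$ in $\Xh$ give K-polystable pairs for all $c>c_X$.
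\end{lemma}

\begin{proof}
In each case $\gamma$ vanishes at $P=0,\infty$ and is positive elsewhere, by \eqref{eq:signs}. So the pair is K-semistable, and its valuations of product type have $\beta=0$. By Lemma~\ref{lem:twice}, a valuation $v$ with $\beta(v)=0$ is monomial or trivial on $\bC(x)$.

Except for $Z_1$ and $Z_4$, we have $\sigma>0$, so $v$ is determined by this restriction. The pair has a $\Gm$-action that rescales $x$ nontrivially, so $v$ is of product type. For $Z_1$ and $Z_4$ we have $\sigma=0$. Then $v|_{K_2}$ is monomial and determines $v$. These two pairs have an action of $\Gm^2$ that rescales the first two coordinates independently, so again $v$ is of product type.
\end{proof}

\begin{proposition}\label{prop:three}
Parts \textup{(2)}--\textup{(4)} of Theorem~\ref{thm:singular} hold on $\Xn$, $\Xh$ and $\Xhn$.
\end{proposition}

\begin{proof}
Suppose that the conditions of Theorem~\ref{thm:singular}(2) hold. If $c=c_X$, then $f$ has simple roots, and Lemma~\ref{lem:twice} gives K-semistability. Let $c>c_X$. The conditions at the roots of $f$ force $g\ne0$. We have $\gamma>0$ for the types $(0,\le4)$ and $(1,\le2)$, while
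\[
\gamma(1,3)=0,\qquad\gamma(2,0)=\sigma-k,\qquad\gamma(2,1)=\tfrac\sigma2-k .
\]
Here we use that $f$ has simple roots on $\Xh$. Also, type $(2,1)$ does not occur on $\Xn$, since $g=f_3^2-4f_2f_4$. So the last two values are nonnegative by \eqref{eq:signs}. Valuations over points of type $(0,5)$ or $(0,6)$ are covered by Proposition~\ref{prop:An}. Hence the pair is K-semistable. If all the inequalities are strict and no point has type $(1,3)$, the same results give $\beta>0$.

We now show that each condition is necessary, and that the pair degenerates as claimed in each boundary case. By Lemma~\ref{lem:ps}, this completes the proof.

\emph{The condition $c\ge c_X$.} The weight $(0,-1,-1)$ has $\beta=c\sigma$. If $f$ has simple roots, it degenerates the pair to $Z_1$ or $Z_4$.

\emph{Types $(0,5)$ and $(0,6)$.} See Proposition~\ref{prop:An} and Lemma~\ref{lem:adapted}.

\emph{Type $(1,j)$ with $j\ge3$.} Move $P$ to $0$ and put $j'=\min(j,4)$. On $\Xn$ we have $x\mid f_3$. After adding a linear function of $x$ to $y$, we have $x^3\mid f_3$, and then $x^{j'-1}\mid f_4$. Take $\xi=(2,j'-2,j'-1)$. On $\Xh$ we may assume that $q=w_0w_1$, and we take $\xi=(2,j'+1,j'-1)$. In both cases $\beta(v_\xi)=c\sigma(3-j')$. So for $j\ge4$ the pair is K-unstable when $c>c_X$. For $j=3$ it degenerates to one of the two surfaces in Lemma~\ref{lem:ps}.

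\emph{Type $(2,j)$.} Move $P$ to $\infty$ and put $j'=\min(j,2)$. On $\Xn$ the polynomial $f_2$ is now constant, and $\deg f_3=3$ exactly when $j=0$. The weight $\xi=-(2,6-j',6-j')$ has $v_\xi(F)=-2(6-j')$, so $\beta(v_\xi)=2c\gamma(2,j')$. This is negative for $j\ge2$. For $j\le1$ it gives the conditions in the table. The limit is $Z_2$ on $\Xn$. On $\Xhn$ it is $Z_5$ for $j=0$ and $Z_6$ for $j=1$.
\end{proof}

\subsection{Surfaces in $\Xq$}

\begin{proposition}\label{prop:q}
Parts \textup{(1)}, \textup{(3)} and \textup{(4)} of Theorem~\ref{thm:singular} hold on $\Xq$.
\end{proposition}

\begin{proof}
The weight $(0,-1,0)$ has $\beta=cn$ and degenerates the pair to $Z_3$. So we may assume that $n\ge0$. We have $\Delta=z^2-4f_4g_4$. Lemma~\ref{lem:radii}(3) gives
\[
v(F)\le r_3+\tfrac12v(\Delta)\le r_3+(\tfrac12-n)\,2r_2+n\bigl(r_2+\tfrac12v(f_4g_4)\bigr),
\]
where the last term is omitted if $n=0$. If $v$ restricts to $h\ord_P$ on $\bC(x)$, then \eqref{eq:main} gives
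\[
\beta(v)\ge\tfrac12\,cnh\,\bigl(4-\ord_P(f_4g_4)\bigr).
\]
For $n=0$ the pair is therefore K-semistable. In particular, the toric pair $Z_3$ is K-polystable by Lemma~\ref{lem:equivariant}(2).

Let $n>0$. Suppose that $x^{j_1}\mid f_4$ and $x^{j_2}\mid g_4$. The weight $(2,j_1+j_2,j_1-j_2)$ has $\beta=cn(4-j_1-j_2)$. So the pair is K-semistable exactly when the octic has no root of multiplicity greater than $4$. A root of multiplicity $4$ gives a degeneration to $x^j+zt+x^{4-j}t^2=0$, and by symmetry we may take $j\le2$.

Assume that the octic is semistable. We claim that $\beta(v)>0$ when $h=0$. Otherwise $v$ is trivial on $\bC(x,z)$, by the equality statement in Lemma~\ref{lem:radii}(3). So it is given by a prime divisor dominating $B$. Such a divisor has $S\le1-c$, with equality only in bidegree $(1,0)$. It occurs in $R$ with multiplicity at most one, and $R$ has no component of bidegree $(1,0)$. This proves the claim.

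A stable octic therefore gives a K-stable pair. The surface $x^j+zt+x^{4-j}t^2=0$ is preserved by a group $\Gm\rtimes\mathbb Z/2$ with no fixed point on the $x$-line. Its invariant valuations have $h=0$, so the pair is K-polystable by Lemma~\ref{lem:equivariant}.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Combine Lemma~\ref{lem:normal} with Propositions~\ref{prop:three} and~\ref{prop:q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For a one-parameter subgroup of $\Aut(\Xp)$, the right side of \eqref{eq:monomial} is $c$ times the Hilbert--Mumford weight. So K-semistability implies GIT semistability. GIT polystable surfaces are covered by Propositions~\ref{prop:stable} and~\ref{prop:polystable}.

Let $R$ be semistable but not polystable. Choose a one-parameter subgroup $\xi$ such that $F^*=\init_\xi F$ defines the polystable representative $R^*$. Then $\beta(v_\xi)=0$. For $c\le c(R)$, the pair $(\Xp,cR)$ is K-semistable by openness. It is not K-polystable, and it has the same K-polystable degeneration as $(\Xp,cR^*)$.

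For $c>c(R)$, let $v$ be the invariant valuation that destabilizes $R^*$. Twist it by $N\xi$: if $h=\sum h_\alpha$ is the decomposition by $\xi$-weight, put $v'(h)=\min_\alpha(v(h_\alpha)+N\alpha)$. For $N\gg0$ we have $v'(F)=v(F^*)+Nv_\xi(F)$. The other two terms of \eqref{eq:beta} are additive under the twist, so $\beta_R(v')=\beta_{R^*}(v)+N\beta(v_\xi)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Let $\cU_c\subset\cM_c$ be the locus of K-semistable pairs on the five threefolds. By Proposition~\ref{prop:def} and Lemma~\ref{lem:normal}, it is a smooth open substack of dimension $6$. Theorems~\ref{thm:product} and~\ref{thm:singular} show two things. First, $\cU_c$ is constant on each of the seven open intervals, and is contained in $\cU_{c_i}$ at each endpoint $c_i$. Second, $\cU_c$ contains the K-polystable degeneration of each of its members. Being open, it is therefore a union of S-equivalence classes.

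\emph{Step 1: $\cU_c=\cM_c$.} By Theorem~\ref{thm:LZ}(1), this equality holds if and only if every family of smooth $(2,2)$-surfaces over a punctured curve has a limit in $\cU_c$, after a finite base change. For $c<c_1$ such a limit exists by GIT. If the equality holds at one point of an interval, it holds on the closure of that interval in $(0,1)$. So it suffices to deduce it for some $c$ slightly larger than $c_i$, assuming it for $c_i$.

Choose an irrational $c>c_i$ such that $(c_i,c]$ lies in the interior of one interval of Theorem~\ref{thm:LZ}(2). Let $(X,cR)\in\cM_c$ be the special fiber of a family $(\cX,c\cR)$ over a smooth curve, whose other fibers are smooth $(2,2)$-surfaces in $\bP^1\times\bP^2$. Since $c$ is irrational, both $K_\cX$ and $\cR$ are $\bQ$-Cartier. The special fiber is a K-semistable log Fano pair for all coefficients in $(c_i,c]$. Hence $-K_\cX-c_i\cR$ is nef and big on every fiber, and it is relatively semiample by the basepoint-free theorem.

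Let $\cX\to\cX'$ be its ample model. This morphism is birational on $X$ and an isomorphism elsewhere, so it is small. By adjunction, the new special fiber $(X',c_iR')$ is a klt log Fano pair crepant to $(X,c_iR)$. It is K-semistable by continuity of $\beta$. So it lies in $\cM_{c_i}=\cU_{c_i}$. By Proposition~\ref{prop:def}, $K_{\cX'}$ and $\cR'$ are $\bQ$-Cartier. The relatively ample divisor $-K_\cX-c\cR$ is then pulled back from $\cX'$. Hence $\cX=\cX'$ and $(X,R)\in\cU_c$. This proves the first assertion and (1).

\emph{Step 2: the wall crossings.} The open immersions $\cM_{c_i\pm\epsilon}\subset\cM_{c_i}$ induce the two morphisms. By Theorems~\ref{thm:product} and~\ref{thm:singular}, a member of $\cM_{c_i}$ is S-equivalent to $Z_i$ exactly when $c_i$ is an endpoint of its interval of K-semistability. So the morphisms are isomorphisms away from $[Z_i]$, and the same theorems give the description of $E_i^\pm$.

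The moduli spaces are normal because the stacks are smooth. For $i=1,3,4$, the fiber $E_i^-$ is a point, so the first morphism is an isomorphism. The pairs on $\Xn$, $\Xq$ or $\Xh$ form a divisor in the stack, and its general member is K-stable. So $\dim E_i^+=5$.

For $i=2,5,6$, let $T$ be the space of first-order deformations of $Z_i$. Use Proposition~\ref{prop:def} and the normal forms, together with the translations of $x$ and, on $\Xn$, the group $\mathrm{GL}_2$ and the translations of $y$. We find that $T$ is spanned by the following parameters of $X$ and monomials of $F$:
\[
\begin{array}{c|c|c}
&T^-&T^+\\\hline
Z_2&\mu,\ x^2y^2&1,x,x^2,x^3,x^4\\
Z_5&\lambda,\ \mu&1,x,x^2,x^3,x^4\\
Z_6&\lambda,\ \mu,\ x^6&1,x,x^2,x^3
\end{array}
\]
Since $\dim T=6+\dim\Aut(Z_i)\ge7$, these form a basis, and $\Aut^0(Z_i)=\Gm$. Its weights on $T^-$ and $T^+$ have opposite signs. By \cite{AHR}, the stack $\cM_{c_i}$ is isomorphic to $[T/\Aut(Z_i)]$, \'etale locally over $[Z_i]$. The S-equivalence class of $Z_i$ corresponds to $T^-\cup T^+$.

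The pairs in $T^-$ degenerate to $Z_i$ in the direction of the weight $\xi_{j/2}$ of Section~\ref{sec:An}, so they are K-unstable for $c>c_i$. Those in $T^+$ degenerate in the opposite direction, so they are K-unstable for $c<c_i$. By the classification, $Z_i$ is the only pair that is K-semistable just at $c_i$. Hence $E_i^\pm=(T^\pm\setminus0)/\Aut(Z_i)$. This is irreducible of the stated dimension, which proves (2).

\emph{Step 3: family No.~2.18.} The closed points of the K-moduli space of this family are the double covers $Y\to X$ of the K-polystable pairs at $c=\frac12$. It suffices to show that each $Y$ has unobstructed deformations. Then the moduli space is normal, and Zariski's Main Theorem applies. If $X=\Xn$, then $R$ has only singularities of type $A$ and misses the node. So $Y$ is a terminal Gorenstein Fano threefold, and these are unobstructed \cite{Nam}. If $X=\Xp$, then $Y$ is a hypersurface in the total space of $\mathcal L=\cO(1,1)$. Its obstruction space vanishes because $H^1(X,\mathcal L^2\oplus\mathcal L)$, $H^2(X,\mathcal L\oplus\cO)$ and $H^2(X,T_X\otimes(\cO\oplus\mathcal L^{-1}))$ all vanish.
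\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
In the two versal families, the discriminant of $F$ in the last coordinate is a family of sections of $\cO_{B_\lambda}(4)$. It therefore defines a morphism on $\M_c$ whenever all members of $\cM_c$ have semistable discriminant.

For $c>c_1$, the normal form shows the following about a K-semistable surface in $\Xn$. Its quartic has a node or a cusp at $[0:0:1]$. Its other singularities are at worst $A_3$, except over points of type $(0,5)$ or $(0,6)$.

Let $c_2<c<c_3$. By Theorems~\ref{thm:product} and~\ref{thm:singular}, $\Delta$ either has only singularities of type $A$ and is not a cubic with an inflectional line, or degenerates to the double conic. So it is GIT semistable \cite[Chapter 4, \S2]{MFK}. This gives a morphism $\M_c\to\M_4^{\mathrm{GIT}}$.

We extend it across $c_3,\dots,c_6$ in turn. For $i=3,4$, the fiber $E_i^-$ is a point. For $i=5,6$, a general member of $E_i^-$ has a quartic with an $\Aosc$ or $A_4$ point. By the proof of Lemma~\ref{lem:adapted}, this quartic degenerates to the double conic $z^2=0$. In each case the morphism is constant on $E_i^-$. It therefore descends to the normal space $\M_{c_i}$, and pulls back to $\M_{c_i+\epsilon}$.

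Let $c>c_6$. Then $\Delta$ is either a quartic with at worst $A_3$ points, or a curve $z^2=f_8$ in $\bP(1,1,4)$. In the second case $f_8$ is a multiple of $f_4g_4$ or $fg$, and it has no root of multiplicity greater than $4$. In both cases $(B,\frac12\Delta)$ is K-semistable \cite{OSS,ADL}. This gives a morphism $\M_c\to\M_4^{\mathrm K}$.

For the converses, let $i=2$ or $6$, with target $\M_4^{\mathrm{GIT}}$ or $\M_4^{\mathrm K}$, respectively. The discriminant is not constant on $E_i^+$, where its values include the general cuspidal quartic, respectively the general octic with a triple root. So it is not a morphism on $\M_{c_i}$.

Let $\Gm$ act on $T$ with positive weights on $T^+$, and take nonzero $u^\pm\in T^\pm$. The arcs $(u^-,\epsilon\cdot u^+)$ and $(\epsilon^{-1}\cdot u^-,u^+)$ parametrize isomorphic pairs for $\epsilon\ne0$. Their limits are $[u^-]\in E_i^-$ and $[u^+]\in E_i^+$. If the discriminant were regular at $[u^-]$, it would thus be constant on $E_i^+$. So it is regular at no point of $E_i^-$. A general point of $E_i^-$ is a GIT stable surface in $\bP^1\times\bP^2$, and near it the spaces $\M_c$ with $c<c_i$ are all isomorphic. Hence the discriminant is not a morphism for any $c<c_i$.
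\end{proof}

\appendix
\section{Barycenters}\label{app}

Put $\rho=a^2/6b$, $\rho'=a^3/48b^2$ and $M=a+2b$. Then $ck=2\rho-4\rho'$, $c\ell=\rho+\rho'$ and $cm=cn-\rho$. The formula in Lemma~\ref{lem:polytope} is equivalent to the following table, which also shows that $\bar e_2\le b/3\le\bar e_1$.
\[
\begin{array}{c|c|c|c}
&\bar e_1&\bar e_2&\bar e_3\\\hline
\Xp&b/3&b/3&a/2\\
\Xq&2b/3&b/6&a/2\\
\Xn&b/3+2\rho-4\rho'&b/3&a/2-2\rho+4\rho'\\
\Xh&2b/3+\rho-\rho'&b/6+\rho'&a/2-\rho-\rho'\\
\Xhn&2b/3+4\rho'&b/6+\rho-4\rho'&a/2-2\rho+4\rho'
\end{array}
\]
The first two polytopes are prisms. For the others, the volume $ab^2/2$ and the barycenter follow by integrating over slices.

For $\Xn$, the slice $e_3=l$ has area $(a-l)(b-l)+\frac12(b-l)^2$. The integral of $e_2$ over it is $-\frac16\frac{d}{dl}\bigl((a-l)(b-l)^3\bigr)$. Also $2\bar e_1=a+b-\bar e_2-2\bar e_3$.

For $\Xh$, the slice $e_3=l$ has area $\frac18(M-l)(M-3l)$. The integral of $e_2$ over it is $\frac1{96}M(M-3l)^2$. Also $2\bar e_1=M-4\bar e_2-2\bar e_3$.

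For $\Xhn$, the slice $e_3=l$ has the same area as for $\Xn$. In the coordinates $(e_1,e_3)$, the slice $e_2+e_3=l$ is the rectangle $[0,M-3l]\times[0,l]$ for $l\le a$. It is $[0,2a+2b-4l]\times[0,a]$ for $a\le l\le\frac{a+b}2$. Hence
\[
\int_\Pi(e_2+e_3)=\frac{ab}{12}(b^2+3ab-a^2),\qquad\int_\Pi e_1=\frac{ab^3}3+\frac{a^4}{24}.
\]

\end{document}
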